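\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newcommand\R{{\mathbb{R}}}
\newcommand\sech{\operatorname{sech}}

\begin{document}

\title{Asymptotic stability of trains of stationary solutions for nonintegrable peakon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $b$-family is a one-parameter family of nonlinear wave equations containing the Camassa-Holm and Degasperis-Procesi equations. For $b<-1$ it is not integrable, and simulations by Holm and Staley show initial profiles breaking up into a train of stationary pulses, called leftons. The available theorems concern a single lefton, under perturbations that are pointwise small relative to the lefton itself, and near the pulse they give only weak convergence.

We prove that, for every $b<-1$, a well separated train of any number of leftons with decreasing amplitudes is orbitally and asymptotically stable in the energy space $m^{-1/(2b)}\in H^1$, where $m$ is the momentum density. The convergence is strong on a half-line containing the whole train. We also show that a lefton is unstable under perturbations of $m$ that are merely small in $H^1$, which disproves a conjecture of Hone and Lafortune.
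\end{abstract}

\section{Introduction}

The equations
\begin{equation}\label{bfamily}
u_t-u_{xxt}+(b+1)uu_x=bu_xu_{xx}+uu_{xxx},
\end{equation}
with $b$ a real parameter, make up the $b$-family. The choices $b=2$ and $b=3$ give the integrable equations of Camassa and Holm \cite{ch} and of Degasperis and Procesi \cite{dp}. For general $b$ there are still peaked solitary waves, a Hamiltonian structure and a few conservation laws \cite{dhh}, but no inverse scattering transform is available to describe solutions at large times.

Much of what is believed about that question comes from the computations of Holm and Staley \cite{hs1,hs2}. They saw peakons emerge for $b>1$, and ramps and cliffs for $|b|<1$. For $b<-1$ they saw a train of smooth pulses that drift to the left and slow down, approaching stationary solutions which are known as leftons. This is the behaviour predicted by the soliton resolution conjecture \cite{tao}.

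The first nonlinear stability theorem for $b<-1$ is due to Hone and Lafortune \cite{hl}, who adapted the method of Grillakis, Shatah and Strauss \cite{gss}. It says that if $m=u-u_{xx}$ starts close to a single lefton in a certain Banach space $\cal Z$, then it stays close in $H^1$ to the translates of that lefton. The norm of $\cal Z$ has an exponential weight, and it also measures the supremum of the ratio of the perturbation to the lefton. They conjectured that closeness in $H^1$ should be enough. The spectral stability of leftons was later examined numerically in \cite{cpkl}.

The strongest result that we know of is that of Wu, Liu and Wang \cite[Theorem 1.1]{wlw}. For data close to one lefton in $\cal Z$, they obtain weak convergence in $H^1$ to a lefton centred at a point $\rho(t)$ with $\rho'(t)\to0$. They also obtain strong convergence in a region $x>\sigma t$ with $\sigma>0$, which at large times does not contain the lefton. (For rigidity results in the peakon regime, see \cite{molinet}.)

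In this article we go beyond these results in four ways, for every $b<-1$.

\vspace{.1in}
\noindent{\bf Energy space}: The perturbation need only be small in the norm given by the conservation laws. No weight or pointwise comparison is required, and the data may decay slowly or have compact support.

\vspace{.05in}
\noindent{\bf Trains}: Orbital and asymptotic stability hold for ordered trains of any number of leftons.

\vspace{.05in}
\noindent{\bf Strong convergence}: The solution converges in the energy norm on a half-line containing all the leftons. Under a condition on the left tail of the data, the position of the leading lefton converges too.

\vspace{.05in}
\noindent{\bf Instability in $H^1$}: The conjecture in \cite{hl} is false, even for positive solutions.
\vspace{.1in}

Section 2 rewrites the conservation laws in coordinates in which leftons become travelling waves. Section 3 contains the main result, Theorem \ref{main}, and the instability result, Theorem \ref{unstable}, with their proofs. Some open questions are mentioned in the conclusions.

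\section{Conserved quantities and reciprocal coordinates}

Throughout we put
$$
\beta=-b>1,\qquad \gamma=\frac{\beta-1}{2},\qquad a=\gamma+1=\frac{\beta+1}{2},
$$
and integrals without limits are over $\R$. Equation (\ref{bfamily}) reads
\begin{equation}\label{meq}
m_t+um_x=\beta u_xm,\qquad u=g*m,\qquad g(x)=\tfrac12e^{-|x|}.
\end{equation}
For $m\geq0$ let $w=m^{1/\beta}$ and $\psi=w^{1/2}$. The conserved functionals $E$ and $C_2$ of \cite{dhh,hl} then take the form
\begin{equation}\label{cons}
\begin{aligned}
E&=\int m\,dx=\int\psi^{2\beta}dx,\\
C_2&=\int m^{-1/b}\Big(\frac{m_x^2}{b^2m^2}+1\Big)dx=\int(4\psi_x^2+\psi^2)\,dx=:\|\psi\|^2 .
\end{aligned}
\end{equation}
We call $\|\cdot\|$ the energy norm. It is equivalent to the $H^1$ norm, and $\sup\psi^2\leq\|\psi\|^2/4$. Let $\cal X$ be the set of $m\geq0$ such that $\psi\in H^1$ and $\{m>0\}$ is a non-empty interval, bounded or not.

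Every element of $\cal X$ is non-negative and lies in $H^1\cap L^1$. For such data, (\ref{meq}) has a unique global solution in $C(\R;H^1)\cap C^1(\R;L^2)$, the value of $E$ is constant, and
\begin{equation}\label{flow}
m(q,t)=q_x^\beta\,m(x,0),\qquad\mbox{where}\quad q_t=u(q,t),\quad q(x,0)=x
\end{equation}
(see \cite{ey,zhou} and \cite[Section 3.3]{hl}). Moreover $|u_x|\leq u\leq E/2$.

We label the characteristics on which $m>0$ by
$$
y(q(x,t),t)=\int_{x_*}^x\frac{dx'}{w(x',0)},\qquad\mbox{so that}\qquad dy=\frac{dx-u\,dt}{w},
$$
where $x_*$ is any point with $m(x_*,0)>0$. This is the reciprocal transformation used in \cite{dhh,bh}. At each time $y$ maps $\{m>0\}$ onto $\R$, because $w$ is bounded and $w\leq C|x-x_1|$ near any zero $x_1$ of $\psi\in H^1$. A dot will denote the time derivative at fixed $y$. With $\theta=\log w$ and $M=w^{\beta+1}$ we have
\begin{equation}\label{lag}
x_y=w,\qquad \dot x=u,\qquad\dot\theta=u_x,\qquad \dot\theta_y=uw-M,
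\end{equation}
and $u=g*m$ is equivalent to
\begin{equation}\label{pn}
\begin{aligned}
p&:=u+u_x=\int_y^\infty e^{x(y)-x(y')}M(y')\,dy',\\
n&:=u-u_x=\int_{-\infty}^ye^{x(y')-x(y)}M(y')\,dy'.
\end{aligned}
\end{equation}
Also $m\,dx=M\,dy$ and $(4\psi_x^2+\psi^2)\,dx=h\,dy$, where $h=\theta_y^2+w^2$. We localize $C_2$ by setting
$$
I[\Phi]=\int(\Phi h+2\Phi_y\theta_y)\,dy .
$$

\begin{Lem}\label{laws}
Solutions with data in $\cal X$ remain in $\cal X$, with $C_2$ constant and $\psi\in C(\R;H^1)$. Suppose that $\Phi(y,t)$ and $\Phi_y$ are $C^1$, and that $\Phi_y$ and $\dot\Phi$ have compact support in $y$, locally uniformly in $t$. Then
\begin{align}
\frac{d}{dt}I[\Phi]&=I[\dot\Phi]-\frac{\beta}{a}\int\Phi_yM\,dy,\label{law1}\\
\frac{d}{dt}\int\Phi M\,dy&=\int\dot\Phi M\,dy-a\int\Phi_y\,pn\,dy.\label{law2}
\end{align}
If $\varphi(y)$ is Lipschitz and $\varphi_y$ has compact support, then
\begin{equation}\label{square}
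\|\varphi\psi\|^2=\int\big((\varphi\theta_y+2\varphi_y)^2+\varphi^2w^2\big)dy=I[\varphi^2]+4\int\varphi_y^2\,dy .
\end{equation}
\end{Lem}

\begin{proof}
On bounded time intervals $u$, $u_x$ and $m$ are bounded. So by (\ref{lag}), $w$ and $\theta_y$ are $C^1$ functions of $t$ with values in $L^2(dy)$, and the solution stays in $\cal X$. From (\ref{lag}) and $(pn)_x=2u_xm$ we find
$$
\dot h=(2uw-M/a)_y,\qquad \dot M=a\,(pn)_y .
$$
Integration by parts gives (\ref{law1}) and (\ref{law2}), since $2-1/a=\beta/a$. The choice $\Phi=1$ shows that $\|\psi\|$ is constant. As $\psi$ is weakly continuous in $H^1$, it is strongly continuous. Finally, (\ref{square}) follows from $2(\varphi\psi)_x=(\varphi\theta_y+2\varphi_y)/\psi$ and $dx=\psi^2dy$.
\end{proof}

\section{Stability of trains of stationary solutions}

Write
$$
U=(\sech\gamma x)^{1/\gamma},\qquad T=\tanh\gamma x,\qquad S=\sech^2\gamma x=U^{2\gamma},
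$$
so that $U'=-TU$, $T'=\gamma S$ and $U-U''=aSU=aU^\beta$. Up to translation, the lefton of amplitude $A>0$ is
$$
u=AU,\qquad m=Q_A:=aAU^\beta,\qquad\psi=\Psi_A:=Q_A^{1/(2\beta)} .
$$
On it the ratio $u/w$ has the constant value
$$
c(A)=A\,(aA)^{-1/\beta},
$$
which increases with $A$. Hence in the coordinate $y$ a lefton travels to the left with speed $c(A)$, and taller leftons travel faster.

\subsection{Overview of the method}

In the coordinate $y$ the problem resembles that of solitons for generalized KdV equations. We follow the scheme created for those equations by Martel and Merle \cite{mm}, and by Martel, Merle and Tsai \cite{mmt} for trains. It has three parts.
\begin{itemize}
\item[(a)] The energy to the left of a suitable moving window is almost decreasing. Together with a summation by parts taken from \cite{mmt}, this gives orbital stability.
\item[(b)] The same monotonicity shows that any limit of the solution near one lefton, as $t\to\infty$, is localized for all time. The decay in $y$ is only algebraic, as for the Benjamin-Ono equation \cite{km}.
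\item[(c)] A Liouville theorem shows that such a limit is a lefton.
\end{itemize}
The Martel-Merle scheme is also the basis of \cite{wlw}, where it is applied in the variable $x$; none of the results of that paper are used here. For (c), the idea of applying a virial identity to a transformed unknown comes from Martel \cite{martel}. Our unknown is $\partial_y\log(u/w)$, which vanishes on every lefton, and its virial identity can be analysed without any spectral theory.

\subsection{Choice of a suitable space}

By (\ref{cons}), the two conserved quantities are related by the Sobolev inequality
\begin{equation}\label{sob}
\int|\psi|^{2\beta}dx\leq K\|\psi\|^{2\beta},
\end{equation}
where $K$ is the best constant. We use the following classical facts \cite{nagy,lions}. The constant $K$ is attained. If $\|\psi_k\|\to\ell>0$ and $\int|\psi_k|^{2\beta}dx\to K\ell^{2\beta}$, then after translations a subsequence of $\psi_k$ converges in $H^1$ to an extremal.

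A non-negative extremal solves $-4\psi''+\psi=\lambda\psi^{2\beta-1}$ for some $\lambda>0$, and the non-zero, non-negative $H^1$ solutions of these equations are the translates of the $\Psi_A$. So the leftons are exactly the non-negative extremals of (\ref{sob}). For one lefton, orbital stability in the energy norm follows at once by the argument of Cazenave and Lions \cite{cl}.

For comparison, the norm used in \cite{hl,wlw} is
$$
\|f\|_{\cal Z}=\|f\|_\alpha+\sup\frac{|f|}{Q_A},\qquad\|f\|_\alpha^2=\int(f^2+f_x^2)\,\alpha\,dx,\qquad\alpha=\frac{\Psi_A^2}{Q_A^2}.
$$
If $m=Q_A(1+r)$ with $\|Q_Ar\|_{\cal Z}\leq1/2$, then $\psi=\Psi_A(1+r)^{1/(2\beta)}$ and $\Psi_Ar_x=\sqrt\alpha\,((Q_Ar)_x+\beta TQ_Ar)$. It follows that
$$
\|\psi-\Psi_A\|\leq C\|m-Q_A\|_{\cal Z}.
$$
The converse fails. Every energy neighbourhood of a lefton contains compactly supported data. For each $k>0$ it also contains $Q_A+\delta e^{-k|x|}$ for small $\delta>0$, by dominated convergence, and this function is not in $\cal Z$ if $k<\beta$. On the other hand, $\psi\mapsto\psi^{2\beta}$ is locally Lipschitz from $H^1$ to $H^1\cap L^1$. Thus passing to the energy norm weakens the hypotheses of \cite{hl,wlw} and strengthens the norm in the conclusions.

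\subsection{Statement of stability and preliminary estimates}

Fix $N\geq1$ and amplitudes $A_1>\dots>A_N>0$, and put $c_j=c(A_j)$. Constants $C$, and those implied by $O(\cdot)$, depend only on $b$ and these amplitudes.

\begin{Def}
The tubular neighbourhood ${\cal U}_\epsilon$ consists of all $\psi\in H^1$ for which there are $\xi_1,\dots,\xi_N$ with
$$
\Big\|\psi-\sum_{j=1}^N\Psi_{A_j}(\cdot-\xi_j)\Big\|<\epsilon,\qquad\xi_{j+1}-\xi_j>1/\epsilon\quad(1\leq j<N).
$$
\end{Def}

\begin{Thm}\label{main}
Let $b<-1$. For every sufficiently small $\epsilon>0$ there is a $\delta>0$ such that any solution of (\ref{meq}) with $m(\cdot,0)\in\cal X$ and $\psi(\cdot,0)\in{\cal U}_\delta$ has the following properties.
\begin{itemize}
\item[(i)] $\psi(\cdot,t)\in{\cal U}_\epsilon$ for all $t\geq0$.
\item[(ii)] There are amplitudes $A_j^+=A_j+O(\epsilon)$ and $C^1$ functions $\rho_j(t)$, with $\rho_j'(t)\to0$, such that for every $R>0$
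\begin{equation}\label{conv}
\lim_{t\to\infty}\Big\|\psi(\cdot,t)-\sum_{j=1}^N\Psi_{A_j^+}(\cdot-\rho_j(t))\Big\|_{H^1(-\infty,\,\rho_N(t)+R)}=0 .
\end{equation}
For $j<N$ we have $\rho_{j+1}-\rho_j\to\infty$ and $\int_0^\infty e^{\rho_j-\rho_{j+1}}dt<\infty$.
\item[(iii)] If in addition $e^{-\beta x}m(x,0)\to\mu\in(0,\infty)$ as $x\to-\infty$, then
$$
\lim_{t\to\infty}\rho_1(t)=\frac1\beta\log\frac{aA_1^+}{\mu}+\frac{\log2}{\gamma}.
$$
\end{itemize}
\end{Thm}

It follows from (\ref{conv}) that $m-\sum_jQ_{A_j^+}(\cdot-\rho_j)\to0$ in $H^1\cap L^1$ on the same half-line. When $N=1$, part (iii) gives convergence to one fixed stationary solution, with no translations. The half-line cannot be replaced by $\R$: a train of two leftons with $A_2$ very small is an admissible perturbation of one lefton, and by the case $N=2$ the small lefton survives.

The next result shows that the energy norm cannot be replaced by the $H^1$ norm of $m$, or even by the stronger norm $\|\cdot\|_\alpha$.

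\begin{Thm}\label{unstable}
Let $b<-1$ and $A>0$. There is an $\epsilon_1>0$ such that for every $\delta>0$ one can find $m(\cdot,0)\in{\cal X}$, equal to $Q_A$ outside a bounded interval, with
$$
0<m(\cdot,0)\leq Q_A,\qquad\|m(\cdot,0)-Q_A\|_\alpha<\delta,
$$
for which $\sup_{t>0}\inf_{\xi\in\R}\|m(\cdot,t)-Q_A(\cdot-\xi)\|_{L^\infty}\geq\epsilon_1$.
\end{Thm}

We prepare for the proofs with four lemmas. The first locates the leftons.

\begin{Lem}\label{centres}
Given $\eta>0$, there is an $R_0$ such that the following holds for all small $\epsilon$. Let $m$ be a solution in $\cal X$, and suppose that at each time in some interval there are $\xi_j$ with $\xi_{j+1}-\xi_j\geq1/\epsilon$ and $\|m-\sum_jQ_{A_j}(\cdot-\xi_j)\|_{L^\infty}\leq\epsilon$. Then there are $C^1$ functions $\rho_j=\xi_j+O(\epsilon)$ with $u_x(\rho_j,t)=0$, whose labels $y_j(t)=y(\rho_j(t),t)$ satisfy
$$
y_j'=-c_j+O(\epsilon).
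$$
Moreover $w\leq\eta$ wherever $\min_j|y-y_j|\geq R_0$.
\end{Lem}

\begin{proof}
Since $u_{xx}=u-m$, we have $u=A_jU(\cdot-\xi_j)+O(\epsilon)$ in $C^2[\xi_j-1,\xi_j+1]$. As $U''(0)<0$, there is a unique critical point $\rho_j$ in that interval, and $\rho_j=\xi_j+O(\epsilon)$. It does not depend on the choice of the $\xi_j$, and by the implicit function theorem it is $C^1$ in $t$, with $\rho_j'=-u_{xt}/u_{xx}$. From (\ref{meq}),
\begin{equation}\label{uxt}
u_{xt}=um-g*(um)+(\beta+1)\,g_x*(u_xm).
\end{equation}
The right side vanishes for a lefton, so it is $O(\epsilon)$ at $\rho_j$. Hence $\rho_j'=O(\epsilon)$ and $y_j'=(\rho_j'-u)/w=-c_j+O(\epsilon)$.

For the last claim, choose $R$ so that, for small $\epsilon$, we have $w\leq\eta$ outside the intervals $|x-\rho_j|\leq R$. On these intervals $w$ is bounded below when $\epsilon$ is small, so their lengths in $y$ are bounded in terms of $R$.
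\end{proof}

The lemma applies, with $C\epsilon$ in place of $\epsilon$, as long as $\psi\in{\cal U}_\epsilon$. We will use two comparisons of distances. One is $|x-x'|\leq C|y-y'|$, which holds because $w$ is bounded. The other comes from the end of the last proof: a point far from $y_j$ in $y$ is as far as we wish from $\rho_j$ in $x$, provided that $\epsilon$ is small.

Let $\chi(s)$ equal $1$ for $s\leq0$ and $0$ for $s\geq1$, with $\chi'=-2\sin^2\pi s$ in between. Then $\chi$ is $C^2$, and $\sqrt\chi$ and $\sqrt{1-\chi}$ are Lipschitz. By a \emph{window} we mean an interval $[Y,Y+L]$ of labels, and its \emph{weight} is $\Phi=\chi((y-Y)/L)$. Put $\sigma_0=c_N/10$, and fix $\eta$ with $\eta^{\beta-1}\leq\sigma_0/4$. (The proof of (iii) imposes one more upper bound on $\eta$, depending only on $\beta$ and $c_1$.) This fixes $R_0$.

\begin{Lem}\label{mono}
Suppose that both ends of a window are $C^1$ in $t$ and move to the left with speeds in $[\sigma_0,2c_1]$, and that $w\leq\eta$ in the window. Then
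\begin{align}
\frac{d}{dt}I[\Phi]&\leq\frac{C}{L^2}-\frac{\sigma_0}{2}\int|\Phi_y|\,w^2dy,\label{mono1}\\
a\int|\Phi_y|\,pn\,dy&\leq\frac{d}{dt}\int\Phi M\,dy+C\int|\Phi_y|\,w^2dy.\label{mono2}
\end{align}
\end{Lem}

\begin{proof}
With $s=(y-Y)/L$ we have $\dot\Phi=\sigma\Phi_y$, where $\sigma=-Y'-sL'$. In the window, $\sigma\in[\sigma_0,2c_1]$ and $|\sigma_y|\leq C/L$. Thus $\dot\Phi=-\varphi^2$, where $\varphi=(2\sigma/L)^{1/2}\sin\pi s$ in the window and $\varphi=0$ outside it, and $\int\varphi_y^2\,dy\leq C/L^2$. By (\ref{square}),
$$
I[\dot\Phi]\leq\frac{C}{L^2}-\sigma_0\int|\Phi_y|\,w^2dy .
$$
In the window we also have $(\beta/a)M\leq2\eta^{\beta-1}w^2\leq\sigma_0w^2/2$. Now apply (\ref{law1}) and (\ref{law2}).
\end{proof}

Next we study the quadratic form that will appear in the virial identity. Write $Q=Q_1=aSU$. For $V\in L^2(S\,dx)$ define
$$
z_+=\int_x^\infty e^{x-x'}QV\,dx',\qquad z_-=\int_{-\infty}^xe^{x'-x}QV\,dx',\qquad F_\pm=\frac{(1\pm T)z_\pm}{2U},
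$$
and let $z=g*(QV)=(z_++z_-)/2$ and $f=z/U$. Then $z'=(z_+-z_-)/2$ and $f'=F_+-F_-$.

Since $e^{-x}U$ is decreasing, $|z_+|\leq aU\int_x^\infty S|V|\,dx'$. Also $(1+T)S^{-1/2}=e^{\gamma x}$ and $S^{1/2}\leq2e^{-\gamma x}$, so
$$
S^{-1/2}|F_+|\leq a\int_x^\infty e^{-\gamma(x'-x)}S^{1/2}|V|\,dx'.
$$
The term $F_-$ is symmetric, and Young's inequality gives
\begin{equation}\label{Fbound}
\int\frac{F_\pm^2}{S}\,dx\leq\frac{a^2}{\gamma^2}\int SV^2dx .
\end{equation}
Consequently, if $\Omega$ is smooth and odd with $0\leq\Omega'\leq CS$, then the form
$$
{\cal Q}_\Omega(V)=\int\big(\Omega'V^2+2\beta\,\Omega Vf'\big)dx
$$
is continuous on $L^2(S\,dx)$.

\begin{Lem}\label{form}
Let $\Omega=T+(4a\beta/\gamma)\,\Omega_1$, where $\Omega_1=\int_0^xSU^2dx'$. If $V\in L^2(S\,dx)$ and $\int QV\,dx=0$, then
$$
{\cal Q}_\Omega(V)\geq\gamma\int SV^2dx .
$$
\end{Lem}

\begin{proof}
By density we may take $V$ smooth with compact support. Then $f$ has limits at $\pm\infty$ and $f'=O(S)$. The equation $z-z''=QV$ and the constraint become
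\begin{equation}\label{Vf}
V=f-\frac{f''-2Tf'}{aS}=f-\frac{(U^2f')'}{aSU^2},\qquad\int Uf\,dx=0 .
\end{equation}
Let $\omega$ be either $T$ or $\Omega_1$. Substitute (\ref{Vf}) into $2\beta\int\omega Vf'dx$ and integrate by parts, using $(1/S)'=2\gamma T/S$. The only boundary term is $\beta[\omega f^2]_{-\infty}^\infty\geq0$, so
\begin{equation}\label{Qlow}
{\cal Q}_\omega(V)\geq\int\omega'(V^2-\beta f^2)\,dx+\frac\beta a\int\big(\omega'+(2\gamma+4)T\omega\big)\frac{f'^2}{S}\,dx .
\end{equation}

First take $\omega=\Omega_1$. From $V^2\geq2Vf-f^2$ and (\ref{Vf}),
$$
\int SU^2V^2dx\geq\int SU^2f^2dx+\frac2a\int U^2f'^2dx .
$$
For $x\geq0$ we have $\gamma\Omega_1\geq U^2T$, because $U$ is decreasing there. Hence
$$
(T\Omega_1)'=TSU^2+\gamma S\Omega_1\geq2TSU^2=-(SU^2)'/a\qquad(x\geq0),
$$
and by evenness $T\Omega_1\geq(1-SU^2)/a$ on $\R$. Since $\beta>a$ and $2\gamma+4>\beta+2$, the total coefficient of $f'^2/S$ is
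$$
\frac{\beta+2}{a}\,SU^2+\frac{\beta(2\gamma+4)}{a}\,T\Omega_1\geq\frac{\beta+2}{a}=2+\frac1a .
$$
Therefore
$$
{\cal Q}_{\Omega_1}(V)\geq\Big(2+\frac1a\Big)\int\frac{f'^2}{S}\,dx-2\gamma\int SU^2f^2dx .
$$
The Brascamp-Lieb inequality \cite{bl} states that, for a probability density proportional to $e^{-P}$ with $P''>0$, the variance of $f$ is at most the mean of $f'^2/P''$. For $P=-\log U$ we have $P''=\gamma S$, and $f$ has mean zero by (\ref{Vf}). So $\gamma\int Uf^2dx\leq\int Uf'^2S^{-1}dx$. As $SU^2\leq U\leq1$, this yields
\begin{equation}\label{Q1}
{\cal Q}_{\Omega_1}(V)\geq\frac1a\int\frac{f'^2}{S}\,dx .
\end{equation}

Now take $\omega=T$. The function $f$ vanishes somewhere and $\int S\,dx=2/\gamma$, so $\sup f^2\leq(2/\gamma)\int f'^2S^{-1}dx$. Then (\ref{Qlow}) gives
$$
{\cal Q}_T(V)\geq\gamma\int SV^2dx-\frac{4\beta}{\gamma}\int\frac{f'^2}{S}\,dx .
$$
Adding $4a\beta/\gamma$ times (\ref{Q1}) completes the proof.
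\end{proof}

This leads to the Liouville theorem.

\begin{Lem}\label{liouville}
There is a $\tau>0$, depending only on $b$, with the following property. Let $m$ be a positive solution in $\cal X$ such that, for some $A>0$, $|\log(m/Q_A)|\leq\tau$ for all $(x,t)\in\R^2$. Suppose that $\int_{|x|>R}(4\psi_x^2+\psi^2)\,dx\to0$ as $R\to\infty$, uniformly in $t$. Then $m$ is a lefton.
\end{Lem}

\begin{proof}
By the symmetry $m\mapsto\lambda m(x,\lambda t)$ we may take $A=1$. Write $c=c(1)$. The kernels in (\ref{pn}) are positive, so each of
$$
\frac mQ,\qquad\frac uU,\qquad\frac{p}{(1-T)U},\qquad\frac{n}{(1+T)U},\qquad\frac{u}{cw}
$$
equals $1+O(\tau)$, uniformly on $\R^2$. Define
$$
v=\partial_y\log\frac uw=\frac{wu_x}{u}-\theta_y,\qquad B(t)=\int\Omega(x)\,v^2dy,
$$
with $\Omega$ as in Lemma \ref{form}. Since $v^2\leq2h$, the function $B$ is bounded.

Equation (\ref{meq}) says that $m_t=\beta muv/w$. Thus $V:=m_t/(\beta Q)=c\,(1+O(\tau))\,v$, which is bounded in $L^2(dx)$. It satisfies $\int QV\,dx=0$, because $m_t=(a\,pn-um)_x$. With $z$ and $z_\pm$ built from this $V$, we have $u_t=\beta z$ and
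$$
\Big(\frac zu\Big)_x=\frac{nz_+-pz_-}{2u^2}=(1+O(\tau))F_+-(1+O(\tau))F_- ,
$$
which is a bounded function. By (\ref{lag}), the time derivative of $\log(u/w)$ at fixed $y$ is $u_t/u$. Hence $\dot v=\beta w\,(z/u)_x$ is bounded in $L^2(dy)$. So $B$ is Lipschitz, and for almost every $t$
$$
B'=\int\frac uw\,\Omega'v^2dx+2\beta\int\Omega\,v\,\Big(\frac zu\Big)_xdx .
$$
By (\ref{Fbound}) and Lemma \ref{form}, for small $\tau$ we obtain
\begin{equation}\label{virial}
cB'\geq{\cal Q}_\Omega(V)-C\tau\int\big(SV^2+|V|\,|F_+|+|V|\,|F_-|\big)dx\geq\frac\gamma2\int SV^2dx .
\end{equation}

As $B$ is bounded, there are sequences of times tending to $+\infty$ and to $-\infty$ along which $\int Sv^2dx\to0$. Along them the part of $B$ coming from $|x|\leq R$ tends to zero for each $R$. The remaining part is uniformly small for large $R$, by hypothesis. So the non-decreasing function $B$ vanishes identically, and (\ref{virial}) gives $v=0$. Then $m_t=0$ and $u-u_{xx}$ is a constant multiple of $u^\beta$. Since $u$ is positive and decays at infinity, it is a lefton.
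\end{proof}

\subsection{Proof of stability}

Put $c_{N+1}=c_N/2$ and $\kappa=\min_{j\leq N}(c_j-c_{j+1})/100$. Take $\epsilon$ so small that, while $\psi\in{\cal U}_\epsilon$, Lemma \ref{centres} gives $|y_j'+c_j|\leq\kappa$. We add an auxiliary path $y_{N+1}(t)=y_N(0)+1/\delta-c_{N+1}t$, which carries no lefton. The gaps $G_j=y_{j+1}-y_j$ then satisfy
\begin{equation}\label{gaps}
G_j(0)\geq\frac{1}{C\delta},\qquad\kappa\leq G_j'\leq c_j\qquad(1\leq j\leq N).
\end{equation}
We call $[y_j+G_j/3,\;y_j+2G_j/3]$ the $j$th \emph{middle window}. For small $\delta$, Lemma \ref{mono} applies to it, and to any fixed fraction of it, because the ends are fixed convex combinations of $y_j$ and $y_{j+1}$.

\vspace{.1in}
\noindent{\bf Orbital stability.}
Suppose that $\psi\in{\cal U}_\epsilon$ on $[0,t]$. In this step $o(1)$ denotes quantities that tend to zero with $\delta$, uniformly in $t$ and in the data. We show that $\psi(\cdot,t)\in{\cal U}_{o(1)}$. Part (i) then follows by continuity in time.

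For each $j<N$, divide the middle window into $\nu=\lceil\delta^{-1/4}\rceil$ equal parts. Choose a part on which $\int h\,dy\leq C_2/\nu$ at time $t$, and let $\Phi_j$ be the weight of that part, at all times in $[0,t]$. Its length is $L=G_j/(3\nu)$, so by (\ref{gaps}) both $1/L$ and $\int_0^tL^{-2}dt'$ are $o(1)$. Set $\Phi_0=0$ and $\Phi_N=1$, and at time $t$ define
$$
\psi_j=(\Phi_j-\Phi_{j-1})^{1/2}\psi,\qquad e_j=\|\psi_j\|^2,\qquad e_j^0=\|\Psi_{A_j}\|^2 .
$$
The chosen windows carry energy $o(1)$. So by (\ref{square}) and the conservation of $E$,
\begin{equation}\label{split}
\Big\|\psi-\sum_j\psi_j\Big\|=o(1),\qquad\sum_j\int\psi_j^{2\beta}dx=E+o(1)=K\sum_j(e_j^0)^\beta+o(1).
\end{equation}

At time $0$ the distance in $x$ from the windows to the leftons tends to infinity as $\delta\to0$, so there $I[\Phi_j]=\sum_{i\leq j}e_i^0+o(1)$. At time $t$ we have $I[\Phi_j]=\sum_{i\leq j}e_i+o(1)$ by (\ref{square}). Hence (\ref{mono1}), or the conservation of $C_2$ if $j=N$, gives
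$$
D_j:=\sum_{i\leq j}(e_i-e_i^0)\leq o(1).
$$
At time $t$ the windows are still far from the leftons, so $e_j$ is as close as we wish to $e_j^0$ when $\epsilon$ and $\delta$ are small. Write $e_j^\beta-(e_j^0)^\beta=d_j(e_j-e_j^0)$, with $d_j$ close to $\beta(e_j^0)^{\beta-1}$, and put $d_{N+1}=0$. Since $e_1^0>\dots>e_N^0$, the differences $d_j-d_{j+1}$ lie between two positive constants. By (\ref{sob}), (\ref{split}) and summation by parts,
$$
-o(1)\leq\sum_j\big(e_j^\beta-(e_j^0)^\beta\big)=\sum_j(d_j-d_{j+1})D_j .
$$
It follows that every $D_j$ is $o(1)$, and so $e_j=e_j^0+o(1)$.

Now (\ref{split}) shows that each $\psi_j$ gives equality in (\ref{sob}) up to $o(1)$. By the compactness of extremizing sequences, $\|\psi_j-\Psi_{A_j}(\cdot-\xi_j)\|=o(1)$ for some $\xi_j$. The supports of the $\psi_j$ are arranged in order and overlap only in the chosen windows, so $\int\psi_i\psi_j\,dx=o(1)$ for $i\neq j$. Hence $\xi_{j+1}-\xi_j\to+\infty$ as $\delta\to0$. This proves (i).

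\vspace{.1in}
\noindent{\bf Decay between the leftons.}
From now on the solution is fixed, and $o(1)$ refers to $t\to\infty$. The constants $C$ remain independent of $\epsilon$ and $\delta$. Let $I_j^+(t,R)$ and $I_j^-(t,R)$ be the values of $I[\Phi]$ for the windows $[y_j+R,\,y_j+2R]$ and $[y_j-2R,\,y_j-R]$. Let ${\cal D}_R(t)$ be the set of $y<y_{N+1}$ at distance at least $2R$ from each of $y_1,\dots,y_{N+1}$.

\begin{Lem}\label{tails}
There are numbers $e_1^+,\dots,e_N^+$ such that, for each $R\geq R_0$,
\begin{gather}
\int_{{\cal D}_R(t)}h\,dy+\sup_{{\cal D}_R(t)}w\leq\frac CR+o(1),\label{tail}\\
|I_j^+(t,R)-I_j^-(t,R)-e_j^+|\leq\frac CR+o(1).\label{core}
\end{gather}
Furthermore, the functions
\begin{equation}\label{far}
e^{\rho_j}(e^{-x}p)\big|_{y_j+2G_j/3},\qquad e^{-\rho_{j+1}}(e^xn)\big|_{y_j+G_j/3},\qquad e^{\rho_j-\rho_{j+1}}
\end{equation}
are integrable over $t>0$, the first for $j\leq N$ and the others for $j<N$.
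\end{Lem}

\begin{proof}
Let $J_j(t)$ be the value of $I[\Phi]$ for the $j$th middle window. It is bounded, and $J_j'\leq C/G_j^2$, which is integrable. So $J_j$ has a limit $J_j^\infty$. Put $J_0^\infty=0$ and $I_0^+=0$.

For large $t$, follow the window $[y_j+L,\,y_j+2L]$ forwards in time, with $L(t')=R+\frac25c_j(t'-t)$. Its ends move to the left with speed at least $c_j/5-\kappa\geq\sigma_0$. By (\ref{gaps}) there is a first time $t'>t$ at which $L=G_j/3$, and then it coincides with the middle window. Integrating (\ref{mono1}) gives $J_j(t')\leq I_j^+(t,R)+C/R$, so
\begin{equation}\label{fwd}
I_j^+(t,R)\geq J_j^\infty-C/R-o(1).
\end{equation}
Similarly, follow $[y_{j+1}-2L,\,y_{j+1}-L]$ backwards in time, with $L(t')=R+\sigma_0(t-t')$. Its ends move to the left with speed at least $c_{N+1}-\kappa-2\sigma_0\geq\sigma_0$. For $j\geq1$ it coincides with the middle window at a time $t'<t$ which tends to infinity with $t$. For $j=0$ we follow it down to $t'=0$, where $L\to\infty$ and $I[\Phi]\to0$ as $t\to\infty$. In both cases
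\begin{equation}\label{bwd}
I_{j+1}^-(t,R)\leq J_j^\infty+C/R+o(1).
\end{equation}

For $0\leq j\leq N$ we have $I_{j+1}^--I_j^+=I[\varphi^2]$, where $\int\varphi_y^2\,dy\leq C/R$ and $\varphi=1$ on the corresponding component of ${\cal D}_R(t)$. By (\ref{square}), (\ref{fwd}) and (\ref{bwd}), $\|\varphi\psi\|^2\leq C/R+o(1)$, which proves (\ref{tail}). Also $I[\varphi^2]\geq-C/R$, so both $I_j^+$ and $I_{j+1}^-$ are within $C/R+o(1)$ of $J_j^\infty$. This is (\ref{core}), with $e_j^+=J_j^\infty-J_{j-1}^\infty$.

For a middle window, (\ref{mono1}) shows that $\int|\Phi_y|w^2dy$ is integrable in time. By (\ref{mono2}), so is $\int|\Phi_y|\,pn\,dy$. Now $\int|\Phi_y|\,dy=1$, and by (\ref{pn}) the function $e^xn$ increases with $y$ while $e^{-x}p$ decreases. Hence the product
$$
(e^xn)\big|_{y_j+G_j/3}\;(e^{-x}p)\big|_{y_j+2G_j/3}
$$
is integrable in time. The first factor is at least its value at $y_j$, which is $e^{\rho_j}u(\rho_j,t)\geq e^{\rho_j}/C$. Likewise the second is at least $e^{-\rho_{j+1}}/C$ if $j<N$. This proves the claim about (\ref{far}).
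\end{proof}

\noindent{\bf The limiting solution.}
Fix $j\leq N$ and a sequence $t_k\to\infty$. Translate $t$, $x$ and $y$ by $t_k$, $\rho_j(t_k)$ and $y_j(t_k)$, and denote the resulting functions of $(y,t)$ by $x^k,\theta^k,p^k,n^k$. They are bounded at the origin. The functions $x^k$, $p^k$ and $n^k$ are uniformly Lipschitz, because $m$ is bounded in $L^\infty$ and $m_t$ in $L^2$. The $\theta^k$ are equicontinuous, because $|\dot\theta|\leq E/2$ and $\int\theta_y^2\,dy\leq C_2$.

Passing to a subsequence, all four converge locally uniformly on $\R^2$, and the translated paths $y_j$ and $\rho_j$ converge to paths $\bar y(t)$ and $\bar\rho(t)$ through the origin. In this step and the next, $x,\theta,p,n$ denote the limits, and $u=(p+n)/2$. They satisfy (\ref{lag}), with $(p-n)/2$ in place of $u_x$. The path $\bar y$ moves to the left with speed at least $c_j/2$. By (\ref{tail}) and weak lower semicontinuity,
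\begin{equation}\label{limtail}
w\leq\frac{C}{1+|y-\bar y|},\qquad\int_{|y-\bar y|\geq R}h\,dy\leq\frac C{1+R}\qquad(t\in\R,\ R\geq0).
\end{equation}

We check that (\ref{pn}) survives in the limit. For the original solution, with $Y=y_j+2G_j/3$,
$$
e^{\rho_j-x}p=\int_y^Ye^{\rho_j-x(y')}M(y')\,dy'+e^{\rho_j}(e^{-x}p)\big|_Y .
$$
By (\ref{tail}), the part of the integral over $y'\geq y_j+2R$ is at most $CR^{-\beta}+o(1)$. The last term is integrable in time by Lemma \ref{tails}, so its translates tend to zero in $L^1_{\rm loc}(dt)$. Letting $k\to\infty$ and then $R\to\infty$ gives the formula for $p$ for almost every $t$, and hence for all $t$ by continuity. The formula for $n$ follows in the same way from the second function in (\ref{far}), with index $j-1$. When $j=1$ it needs only (\ref{tail}).

From (\ref{pn}) and (\ref{limtail}) we get $n\leq C(1+\bar y-y)^{-\beta}$ for $y\leq\bar y$, and $p\leq C(1+y-\bar y)^{-\beta}$ for $y\geq\bar y$. By (\ref{lag}),
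$$
\dot x-\dot\theta=n,\qquad\dot x+\dot\theta=p .
$$
Since $\beta>1$, at fixed $y$ the function $x-\theta$ has a limit $\ell_-$ as $t\to-\infty$, and $x+\theta$ has a limit $\ell_+$ as $t\to+\infty$. These limits do not depend on $y$, because $(x_y\pm\theta_y)^2\leq2h$, and the integral of $h$ over a fixed bounded interval tends to zero as $|t|\to\infty$ by (\ref{limtail}). Integrating the bounds on $n$ and $p$ in time, we find
\begin{equation}\label{exact}
x\pm\theta=\ell_\pm+O\big(|y-\bar y|^{1-\beta}\big)\qquad\mbox{for}\quad\pm(y-\bar y)>0 .
\end{equation}
As $\theta\to-\infty$ when $|y|\to\infty$, it follows that $x(\cdot,t)$ maps $\R$ onto $\R$. So by (\ref{lag}), (\ref{pn}) and (\ref{limtail}), $m=w^\beta$ is a positive solution of (\ref{meq}) in $\cal X$.

We claim that it satisfies the hypotheses of Lemma \ref{liouville}. Put $d=x-\bar\rho(t)$ and $W=\Psi_{A_j}^2$, and recall that $|d|\leq C|y-\bar y|$. By (\ref{exact}), the function $\theta+|d|$ varies by $O(R^{1-\beta})$ on each of the half-lines $\pm d\geq R$. The same is true of $\log W(d)+|d|$. On $|d|\leq R$, part (i) shows that $\theta-\log W(d)$ tends to zero uniformly as $\epsilon\to0$. Choosing first $R$ and then $\epsilon$, in a way that depends only on $b$ and the amplitudes, we obtain
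$$
|\theta-\log W(x-\bar\rho(t))|\leq\frac{\tau}{3\beta}\qquad\mbox{on }\R^2 .
$$
Let $x\to-\infty$ here. Since $\theta-x\to-\ell_-$ for every $t$, and $\bar\rho(0)=0$, we get $|\bar\rho(t)|\leq2\tau/(3\beta)$. As $|W'/W|\leq1$, it follows that $|\log(m/Q_{A_j})|\leq\tau$ on $\R^2$. The uniform decay of the energy follows from (\ref{limtail}). By Lemma \ref{liouville} the limit is a lefton, of some amplitude $A'$. It is centred at $x=0$, because $u_x$ vanishes there at $t=0$.

\vspace{.1in}
\noindent{\bf Strong convergence.}
By the last equation in (\ref{lag}), for any $s>0$,
$$
(\theta^k_y-\theta_y)\big|_{t=0}=(\theta^k_y-\theta_y)\big|_{t=-s}+\int_{-s}^0\big(u^kw^k-M^k-uw+M\big)dt .
$$
On a fixed bounded interval of labels, the integral tends to zero uniformly as $k\to\infty$. For large $s$ that interval is at distance at least $c_js/4$ from $\bar y(-s)$. So by (\ref{tail}) and (\ref{limtail}), the squared $L^2$ norm of the first term on the right has upper limit at most $C/s$. As $s$ is arbitrary, $\theta^k_y\to\theta_y$ in $L^2_{\rm loc}(dy)$ at $t=0$.

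We may now let $t=t_k\to\infty$ and then $R\to\infty$ in (\ref{core}), which gives $\|\Psi_{A'}\|^2=e_j^+$. Thus $A'=:A_j^+$ does not depend on the sequence, and $A_j^+=A_j+O(\epsilon)$ by (i). Return to the original solution. The functions $\psi(\cdot+\rho_j(t_k),t_k)$ converge to $\Psi_{A_j^+}$ locally uniformly and weakly in $H^1$, and their energies on bounded intervals converge. Since the sequence was arbitrary,
\begin{equation}\label{local}
\psi(\cdot+\rho_j(t),t)\to\Psi_{A_j^+}\quad\mbox{in }H^1_{\rm loc}\quad\mbox{as }t\to\infty .
\end{equation}

By (\ref{local}), an interval of fixed length in $x$ around $\rho_j$ has bounded length in $y$ for large $t$. Since $G_j\to\infty$, it follows that $\rho_{j+1}-\rho_j\to\infty$. By (\ref{uxt}) and (\ref{local}), $\rho_j'\to0$. For large $R'$, the set of $x<\rho_N$ at distance at least $R'$ from every $\rho_j$ carries energy at most $C/R'+o(1)$, by (\ref{tail}). Together with (\ref{local}), this gives (\ref{conv}) on letting $R'\to\infty$. The integrability of $e^{\rho_j-\rho_{j+1}}$ is part of Lemma \ref{tails}, so (ii) is proved.

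\vspace{.1in}
\noindent{\bf Position of the leading lefton.}
Let $r=e^{-x}w$ and $r_0=\mu^{1/\beta}$. By (\ref{lag}),
$$
r(y,t)=r(y,0)\,e^{-Z(y,t)},\qquad Z(y,t)=\int_0^tn(y,t')\,dt',
$$
and the hypothesis of (iii) says that $r(y,0)\to r_0$ as $y\to-\infty$. Choose $Y$ such that $r_0/2\leq r(y,0)\leq2r_0$ for $y\leq Y$, and put
$$
\Gamma(t)=\min\big(y_1(t)-R_0,\;Y-c_1t/2\big).
$$
This path moves to the left with speed at least $c_1/2$, and equals $y_1-R_0$ for large $t$. To its left we have $w\leq\eta$.

Suppose that, up to some time, $Z\leq1$ in the region $y\leq\Gamma(t)$. There $r_0/(2e)\leq r\leq2r_0$. Since $(e^{-x})_y=-r$, we have $e^{-x}\geq r_0(\Gamma-y)/(2e)$, and so
$$
w=re^x\leq\min\Big(\eta,\frac{4e}{\Gamma-y}\Big)\leq\frac{8e}{\eta^{-1}+\Gamma-y}.
$$
Using $n\leq\int_{-\infty}^yM\,dy'$ and integrating in time, we obtain
\begin{equation}\label{Zbound}
Z(y,t)\leq C_*\big(\eta^{-1}+\Gamma(t)-y\big)^{1-\beta}\qquad(y\leq\Gamma(t)),
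\end{equation}
where $C_*$ depends only on $\beta$ and $c_1$. We require $C_*\eta^{\beta-1}\leq1/2$, so that in fact $Z\leq1/2$. Because $\dot Z\leq E$, the assumption $Z\leq1$ then holds for a further time $1/(2E)$. By induction, (\ref{Zbound}) holds for all $t\geq0$.

Now evaluate $\log r$ at $x=\rho_1(t)-R$, with $R$ large. The label of this point tends to $-\infty$, and it is at distance at least $R/C$ from $y_1$. By (\ref{local}) and (\ref{Zbound}),
$$
\log\big(e^R\,\Psi_{A_1^+}^2(-R)\big)-\rho_1(t)=\log r_0+O(R^{1-\beta})+o(1).
$$
Since $e^R\Psi_A^2(-R)\to2^{1/\gamma}(aA)^{1/\beta}$ as $R\to\infty$, part (iii) follows. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of instability in $H^1$}

The idea is that a narrow dip, far out in the left tail, reaches the crest of the lefton in a time that is bounded independently of its depth. For $L>2$ and $0<\lambda<1$, take
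$$
m(x,0)=Q_A(x)\,\min\big(1,\;\lambda+(1-\lambda)|x+L|\big).
$$
This is positive, belongs to $\cal X$, and equals $Q_A$ for $|x+L|\geq1$. Uniformly in $\lambda$,
$$
\|m(\cdot,0)-Q_A\|_\alpha^2\leq C\int_{-L-1}^{-L+1}\Psi_A^2\,dx\leq Ce^{-L}.
$$
Choose $\epsilon_1$ so small that Lemma \ref{centres}, with $N=1$ and $\epsilon=\epsilon_1$, gives $y_1'\leq-c(A)/2$ and $m(\rho_1,t)\geq Q_A(0)/2$. Then fix $L$ so large that the perturbation is smaller than $\delta$ in $\|\cdot\|_\alpha$ and smaller than $\epsilon_1$ in $L^\infty$.

Suppose that the conclusion of Theorem \ref{unstable} fails. Then Lemma \ref{centres} applies for all $t\geq0$, and $|\rho_1(0)|\leq1$. The label $y_*$ of the point $x=-L$ at time $0$ satisfies
$$
0<y_1(0)-y_*\leq D:=\int_{-L}^1\big(Q_A(x)\min(1,|x+L|)\big)^{-1/\beta}dx .
$$
Here $D$ is finite because $\beta>1$, and it does not depend on $\lambda$. So $y_1(t)=y_*$ at some time $t\leq2D/c(A)$. At that time, by (\ref{flow}) and $|u_x|\leq E/2$,
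$$
\tfrac12Q_A(0)\leq m(\rho_1,t)\leq e^{\beta Et/2}\,m(-L,0)\leq\lambda\,e^{\beta ED/c(A)}\,Q_A(0).
$$
Since $E\leq\int Q_A\,dx$, this is false for small $\lambda$. Theorem \ref{unstable} follows. \qed

\section{Conclusions}

For all $b<-1$, ordered trains of leftons attract every nearby solution in $\cal X$, strongly and on a half-line containing the train. This accounts for the persistence of the trains seen by Holm and Staley. Theorem \ref{unstable} shows that the functional $C_2$ is an essential part of the problem: perturbations that are small in $H^1$, but not in the energy norm, can drive the solution away from the orbit of a lefton.

We have not proved soliton resolution for arbitrary data. The identities of Lemma \ref{laws} hold without any smallness, but we used closeness to a train both to locate the windows and to obtain the sign in (\ref{virial}). A Liouville theorem for large localized solutions appears to be the main missing ingredient. The same question arises for the small remainder to the right of the train, which may contain further leftons, and which the scaling symmetry turns back into a problem with large data. It would also be of interest to find rates of convergence, and the precise growth of the separations $\rho_{j+1}-\rho_j$.

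\end{document}
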